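# On Homomorphism Indistinguishability, Hypertree Width and Guard Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The counting logic $\mathsf{GC}^k$ of Scheidt and Schweikardt (2023) describes hypergraphs using $k$ hyperedge variables, which guard all vertex variables. Scheidt (2024) showed that its sentences of guard depth at most $k$ have the same distinguishing power as homomorphism counts from the class $\mathsf{SHD}_k$ of hypergraphs of strict hypertree depth at most $k$.

We extend this theorem to all pairs of parameters: $k$ guards and guard depth $d$ correspond to generalised hypertree decompositions of width $k$ and depth $d$. Bounding width and depth separately, as Scheidt suggested, gives the same equivalence if, and only if, $d\le k+1$. For $d\ge k+2$, no finite guard depth captures the separately bounded class. We also show that no hypergraph can be added to $\mathsf{SHD}_d$ without increasing its distinguishing power. In contrast to tree width, the corresponding statement for generalised hypertree width $k$ is false for every $k\ge2$: these counts determine those of a hypergraph of width at least $\lfloor 3k/2\rfloor$.

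## 1 Introduction

The power of the $k$-dimensional Weisfeiler-Leman algorithm can be described both by logic and by counting. The algorithm distinguishes two graphs if, and only if, a sentence of the counting logic $\mathsf C$ with $k+1$ variables does [7]. By results of Dvořák [10] and of Dell, Grohe and Rattan [9], this happens precisely when some graph of tree width at most $k$ has different numbers of homomorphisms into them. Grohe [12] matched quantifier rank with tree depth in the same way, and Dawar, Jakl and Reggio [8] treated both restrictions at once.

Such a result raises the question of whether the class is as large as possible. Roberson [15] calls a class *homomorphism distinguishing closed* if its homomorphism counts determine those of no graph outside it. Neuen [14] proved this property for bounded tree width. Adler, Fluck, Seppelt and Spitzer [2] proved it for bounded tree depth and for the classes of [8]. They deduced that bounding width and depth separately differs from bounding them simultaneously, provided that the depth is sufficiently large.

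For hypergraphs, Scheidt and Schweikardt [17], building on Böker [6], matched $\mathsf{GC}^k$ with the class $\mathsf{GHW}_k$ of hypergraphs of generalised hypertree width at most $k$. Recently, Aivasiliotis et al. [5] gave a refinement algorithm on relational structures whose stable colouring corresponds to this width. Scheidt [16] studied the fragment $\mathsf{GC}^k_d$ of guard depth at most $d$ in the case $k=d$. His main theorem matches it with $\mathsf{SHD}_d$, which is defined by a strict variant of hypertree depth [3]. Lemmas 6.2 and 6.3 of [16] allow $k\ne d$ for an inductively defined class of labelled incidence graphs, but that class is described structurally only for $k=d$. The paper closes with the expectation that dimension $k$ and $d$ rounds of refinement should correspond to $\mathsf{GHW}_k\cap\mathsf{SHD}_d$.

**Contributions.** Our main result (Theorem 7.1) has three parts.

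1. We characterise $\mathsf{GC}^k_d$ for all $k$ and $d$ by a class $\mathsf{GHW}_{k,d}$ of hypergraphs with decompositions of width $k$ and depth $d$. The cases $d=k$ and $d=\infty$ are the main theorems of [16] and [17].
2. We determine exactly when $\mathsf{GC}^k_d$ corresponds to $\mathsf{GHW}_k\cap\mathsf{SHD}_d$. It does for $d\le k+1$. For $d\ge k+2$, the counts from this intersection are not determined by $\mathsf{GC}^k_q$ for any finite $q$. In particular, the optimal number of guards in Scheidt's theorem is $\max\{1,d-1\}$.
3. We show that $\mathsf{SHD}_d$ and $\mathsf{GHW}_{1,d}$ are homomorphism distinguishing closed. One would like this to hold for all parameters, as it does for graphs. We disprove that statement: $\mathsf{GHW}_k$ is closed only for $k=1$.

Closedness remains open for finite $d$ with $2\le k\le d-2$.

**Organisation.** Section 2 fixes notation and defines $\mathsf{GHW}_{k,d}$. Section 3 replaces formulas by numerical terms, which Section 4 relates to decompositions. Section 5 derives lower bounds from a pursuit game, and Section 6 studies the closure of $\mathsf{GHW}_k$. Section 7 assembles the main result, and Section 8 discusses what is left open.

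## 2 Preliminaries

We largely use the notation of [16]. We write $[n]=\{1,\dots,n\}$, and $k$ is always a positive integer.

**Graphs and Trees.** Every node of a rooted forest is its own ancestor. We use two standard facts about a tree decomposition of a graph. First, the pairs of vertices that share a bag form a chordal graph. Second, every clique of this chordal graph is contained in a bag.

**Hyper- and Incidence Graphs.** A *hypergraph* $F$ consists of finite sets $V(F)$ and $E(F)$ and a *content* $\beta(e)\subseteq V(F)$ for each hyperedge $e\in E(F)$. Every vertex must lie in some hyperedge. Contents may be empty or repeated. For $M\subseteq E(F)$ we put $\beta(M)=\bigcup_{e\in M}\beta(e)$. The *incidence graph* $I_F$ joins each hyperedge to its vertices. The *primal graph* joins distinct vertices that lie in a common hyperedge.

Hyperedges $e,e'$ are *linked outside* $X\subseteq V(F)$ if there is a sequence $e=e_0,\dots,e_\ell=e'$ of distinct hyperedges, with $\ell\ge0$, in which consecutive members share a vertex not in $X$. This is an equivalence relation. For $X=\emptyset$, its classes induce the *components* of $F$.

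### 2.1 Hypertree Width and Depth

We take the complete generalised hypertree decompositions of [17], choose a root, and count how often a hyperedge enters the cover along a branch.

**Definition 2.1.** A *decomposition* of $F$ is a rooted tree $T$ with sets $\operatorname{bag}(t)\subseteq V(F)$ and $\operatorname{cov}(t)\subseteq E(F)$ for each node $t$, such that:

- **(D1)** every hyperedge $e$ has a *home* $t_e$, that is, a node with $e\in\operatorname{cov}(t_e)$ and $\beta(e)\subseteq\operatorname{bag}(t_e)$;
- **(D2)** for every vertex, the nodes whose bags contain it form a subtree;
- **(D3)** $\operatorname{bag}(t)\subseteq\beta(\operatorname{cov}(t))$ for all $t$.

Its *width* is $\max_t|\operatorname{cov}(t)|$. Let $t^-$ be the parent of $t$; for the root, we read $\operatorname{bag}(t^-)$ and $\operatorname{cov}(t^-)$ as empty. The *depth* of $t$ is the sum of $|\operatorname{cov}(s)\setminus\operatorname{cov}(s^-)|$ over all ancestors $s$ of $t$. The depth of the decomposition is the largest depth of a node.

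The class $\mathsf{GHW}_{k,d}$ consists of the hypergraphs that have a decomposition of width at most $k$ and depth at most $d$. Thus $\mathsf{GHW}_{k,\infty}=\mathsf{GHW}_k$.

These classes are closed under disjoint unions, since decompositions can be joined by a new root with empty bag and cover.

**Definition 2.2** ([16]). A *strict elimination forest* for $F$ is a rooted forest on $E(F)$ such that, whenever two hyperedges share a vertex, one of their common ancestors contains that vertex. Its *height* is the largest number of nodes on a path from a root to a leaf. The least possible height is $\operatorname{shd}(F)$, and $\mathsf{SHD}_d=\{F:\operatorname{shd}(F)\le d\}$.

**Lemma 2.3.** *If $d\le k+1$, then $\mathsf{SHD}_d\subseteq\mathsf{GHW}_{k,d}$.*

*Proof.* Take a strict elimination forest of height at most $d$. Let the cover of an inner node be its set of ancestors, and let the cover of a leaf $e$ be $\{e\}$. Put $\operatorname{bag}(t)=\beta(\operatorname{cov}(t))$ and add a common root with empty bag and cover. The width is at most $\max\{1,d-1\}\le k$, the depth is at most $d$, and (D1) and (D3) hold.

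By Definition 2.2, one of the hyperedges containing a vertex $v$, say $e$, is an ancestor of all the others. So $v$ lies in the bags of $e$, of all inner nodes below $e$, and of some leaves below $e$, and in no others. This gives (D2). ∎

### 2.2 Homomorphisms

A *homomorphism* $h\colon F\to G$ maps vertices to vertices and hyperedges to hyperedges such that $h(\beta(e))=\beta(h(e))$ for all $e$. A homomorphism $I_F\to I_G$ only needs to satisfy $h(\beta(e))\subseteq\beta(h(e))$. We denote their numbers by $\hom(F,G)$ and $\hom(I_F,I_G)$.

For a class $\mathfrak C$, we write $G\equiv_{\mathfrak C}H$ if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathfrak C$. We define $I_G\equiv_{\mathfrak C}I_H$ in the same way, using homomorphisms from $I_F$. The *closure* of $\mathfrak C$ is
$$\operatorname{cl}(\mathfrak C)=\{F:\ \hom(F,G)=\hom(F,H)\text{ whenever }G\equiv_{\mathfrak C}H\},$$
and $\mathfrak C$ is *homomorphism distinguishing closed* if $\operatorname{cl}(\mathfrak C)=\mathfrak C$.

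*Pumping* adds a fresh vertex to a single hyperedge. *Local merging* identifies two vertices of a common hyperedge.

**Theorem 2.4** ([6, 17], see [16, Theorem 2.7]). *If $\mathfrak C$ is closed under pumping and local merging, then $G\equiv_{\mathfrak C}H$ if, and only if, $I_G\equiv_{\mathfrak C}I_H$.*

This applies to $\mathsf{GHW}_{k,d}$. A vertex pumped into $e$ can be added to $\operatorname{bag}(t_e)$. Two vertices of $e$ can be identified in all bags, because their subtrees meet in $t_e$. Neither operation changes the covers.

## 3 The Logic GCᵏ and Guarded Terms

**Formulas.** The logic $\mathsf{GC}^k$ has vertex variables $\mathtt v_1,\mathtt v_2,\dots$ and hyperedge variables $\mathtt e_1,\dots,\mathtt e_k$. Its atoms are $E(\mathtt e_j,\mathtt v_i)$, expressing incidence, and equalities between variables of the same sort. A finite partial map $g$ from positive integers to $[k]$ defines the *guard*
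$$\Delta_g=\bigwedge_{i\in\operatorname{dom}(g)}E(\mathtt e_{g(i)},\mathtt v_i).$$
The empty guard is $\top$.

Formulas are built using $\neg$, $\wedge$ and $\exists^{\ge n}\bar{\mathtt x}.(\Delta_g\wedge\psi)$. In the last rule, the vertex variables of $\Delta_g$ are exactly the free vertex variables of $\psi$, and $\bar{\mathtt x}$ lists distinct free variables of $\Delta_g\wedge\psi$ of one sort. The *guard depth* is the largest number of hyperedge variables quantified along a branch of the syntax tree, counted with repetition. We write $G\equiv_{\mathsf{GC}^k_d}H$ if $G$ and $H$ satisfy the same sentences of guard depth at most $d$.

**Terms.** We will need to divide by counts, so it is convenient to work with numbers instead of truth values.

**Definition 3.1.** The *$k$-terms* are given by the following rules.

- Every atom is a term, with value $0$ or $1$.
- If $\tau_1,\dots,\tau_m$ are terms, $m\ge0$, and $f\colon\mathbb Q^m\to\mathbb Q$ is any function, then $f(\tau_1,\dots,\tau_m)$ is a term.
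- If $\tau$ is a term and $\bar{\mathtt x}$ lists distinct variables of one sort, then $\sum_{\bar{\mathtt x}}\Delta_g\cdot\tau$ is a term, provided that every vertex variable that is free in $\tau$ or listed in $\bar{\mathtt x}$ occurs in $\Delta_g$.

Free variables and guard depth are defined as for formulas. A term is *closed* if it has no free variables. It is a *monomial* if every function $f$ in it is the product of its arguments.

The next lemma uses Dvořák's interpolation argument [10].

**Lemma 3.2.** *For finite $d$, the following are equivalent.*

1. *$G\equiv_{\mathsf{GC}^k_d}H$.*
2. *All closed $k$-terms of guard depth at most $d$ have the same value in $G$ and $H$.*
3. *All closed monomials among these terms have the same value in $G$ and $H$.*

*Proof.* We evaluate everything in $G$ and $H$ only, so each term takes finitely many values. Neither translation below adds free variables or increases the guard depth.

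For 1 ⇒ 2, we express "$\tau=c$" by a formula $\varphi_{\tau,c}$, by induction on $\tau$. Atoms and functions need only Boolean combinations. The value of $\sum_{\bar{\mathtt x}}\Delta_g\cdot\tau$ is determined by the numbers of tuples satisfying $\Delta_g\wedge\varphi_{\tau,c}$, where $c$ ranges over the values of $\tau$. These numbers are bounded, so a Boolean combination of formulas $\exists^{\ge n}\bar{\mathtt x}.(\Delta_g\wedge\varphi_{\tau,c})$ suffices. We add conjuncts $\mathtt x=\mathtt x$ where the syntax requires a variable to be free.

The implication 2 ⇒ 3 is trivial.

For 3 ⇒ 1, we write the truth value of each formula as a linear combination of monomials. Negation is subtraction from $1$, and conjunction is multiplication. By linearity, the number of witnesses for $\exists^{\ge n}\bar{\mathtt x}.(\Delta_g\wedge\psi)$ is such a combination. We substitute it into a polynomial that is $1$ on its possible values $\ge n$ and $0$ on its other possible values, and expand. ∎

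## 4 Characterising k Guards and Guard Depth d

**Theorem 4.1.** *For all $k$ and $d\le\infty$, we have $G\equiv_{\mathsf{GC}^k_d}H$ if, and only if, $I_G\equiv_{\mathsf{GHW}_{k,d}}I_H$.*

It suffices to treat finite $d$. The theorem then follows from Lemma 3.2 and the two lemmas below. The first turns the syntax tree of a monomial into a decomposition, of the kind called entangled in [17].

**Lemma 4.2.** *For every closed monomial $k$-term $\tau$ of guard depth at most $d$, there is an $F\in\mathsf{GHW}_{k,d}$ such that $\tau$ has the value $\hom(I_F,I_G)$ in every $G$.*

*Proof.* A *binding* is a variable together with a summation that binds it. Each occurrence of a variable refers to one binding. By distributivity, $\tau$ counts the assignments to all bindings that satisfy all atoms of $\tau$, including those in guards.

Let the vertices and hyperedges of $F$ be the bindings of the respective sort, identified along the equality atoms. Let the atoms $E(\cdot,\cdot)$ define the contents. Every vertex lies in a hyperedge, because it occurs in the guard of its summation. Then $\tau$ has the value $\hom(I_F,I_G)$.

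Let $T$ be the syntax tree of $\tau$, with each guard located at its summation. Let $\operatorname{cov}(t)$ contain, for each $j\in[k]$, the hyperedge given by the nearest ancestor of $t$ that binds $\mathtt e_j$, if there is one. Put $\operatorname{bag}(t)=\beta(\operatorname{cov}(t))$. Then (D1) and (D3) hold, the width is at most $k$, and the depth is at most $d$.

*Verifying (D2).* For each hyperedge $e$, the set $T_e=\{t:e\in\operatorname{cov}(t)\}$ is connected. Indeed, each single binding contributes a subtree, and the subtrees of two bindings in an equality atom meet at that atom.

For a vertex $v$, let $S_v$ be the union of all paths from a binding of $v$ to an occurrence of that binding. This set is connected for the same reason. Let $t$ lie on such a path, and let $s$ be the nearest ancestor of $t$ that is a summation. Then $s$ lies on the path too, and by Definition 3.1 the binding occurs in the guard of $s$. Hence $v\in\beta(\operatorname{cov}(s))=\operatorname{bag}(t)$.

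The nodes whose bags contain $v$ form the union of the sets $T_e$ with $v\in\beta(e)$. We have shown that this union contains $S_v$. Each such $T_e$ meets $S_v$ at an atom witnessing $v\in\beta(e)$. So the union is connected. ∎

The converse has to deal with hyperedges that leave the cover and later return. Summing over such a hyperedge twice overcounts. In [17], this is handled by adding copies of hyperedges, without regard to depth. We instead divide by the surplus, and show that there is always a node where one unit of depth is available for this.

**Lemma 4.3.** *For every $F\in\mathsf{GHW}_{k,d}$, there is a closed $k$-term of guard depth at most $d$ that has the value $\hom(I_F,I_G)$ in every $G$.*

*Proof.* Fix a decomposition of width at most $k$ and depth at most $d$, and fix the homes $t_e$. A *stretch* of $e$ is a connected component of $\{t:e\in\operatorname{cov}(t)\}$. Stretches of different hyperedges are regarded as different. A stretch of $e$ is *spare* if it does not contain $t_e$.

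Each node lies in at most $k$ stretches. Working down from the root, we can therefore give each stretch $o$ a variable $\mathtt e_o\in\{\mathtt e_1,\dots,\mathtt e_k\}$ so that stretches sharing a node get different variables. Each vertex of $F$ gets its own variable, which we identify with the vertex.

For a stretch $o$ of $e$, let $p_o$ be its node nearest to $t_e$, and put $Y_o=\beta(e)\cap\operatorname{bag}(p_o)$. Every path from $o$ to $t_e$ passes through $p_o$, so (D2) gives
$$\beta(e)\cap\operatorname{bag}(t)\subseteq Y_o\qquad\text{for all }t\in o.\tag{1}$$
If $o$ is not spare, then $Y_o=\beta(e)$.

If $o$ is spare, let $p'$ be the neighbour of $p_o$ towards $t_e$. Then $Y_o\subseteq\operatorname{bag}(p')$ and $e\notin\operatorname{cov}(p')$. Let $q_o$ be whichever of $p_o,p'$ is the parent of the other. The hyperedge $e$ enters the cover strictly below $q_o$: at $p_o$ if $q_o=p'$, and on the way from $p'$ down to $t_e$ otherwise. Hence
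$$Y_o\subseteq\operatorname{bag}(q_o),\quad\text{and } q_o\text{ has depth at most }d-1.\tag{2}$$

The term $\mu_o=\sum_{\mathtt e_1}\big(\bigwedge_{v\in Y_o}E(\mathtt e_1,v)\big)\cdot1$ has guard depth $1$. Let $\operatorname{inv}(x)=1/x$ for $x\neq0$, and $\operatorname{inv}(0)=0$.

For each node $t$, use (D3) to choose a guard $\Delta_t$ that guards each $v\in\operatorname{bag}(t)$ by some $\mathtt e_o$, where $o\ni t$ is a stretch of a hyperedge containing $v$. Let $\Delta_t^-$ be its restriction to $\operatorname{bag}(t)\cap\operatorname{bag}(t^-)$. Let $\bar{\mathtt e}_t$ list the variables of the stretches whose top node is $t$, and let $\bar{\mathtt v}_t$ list $\operatorname{bag}(t)\setminus\operatorname{bag}(t^-)$. Omitting summations over empty tuples, define
$$\tau_t=\sum_{\bar{\mathtt e}_t}\Delta^-_t\cdot\sum_{\bar{\mathtt v}_t}\Delta_t\cdot\Bigg(\prod_{o:\,p_o=t}\ \prod_{v\in Y_o}E(\mathtt e_o,v)\cdot\prod_{o\text{ spare}:\,q_o=t}\operatorname{inv}(\mu_o)\cdot\prod_{s\text{ child of }t}\tau_s\Bigg).$$
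By induction from the leaves, the free vertex variables of $\tau_t$ lie in $\operatorname{bag}(t)\cap\operatorname{bag}(t^-)$, and its free hyperedge variables belong to stretches containing both $t$ and $t^-$. So these are $k$-terms, and the term $\tau$ at the root is closed. By (2), its guard depth is at most $d$.

Apart from the summations inside the $\mu_o$, the term $\tau$ sums once over each vertex and once over each stretch. By (1), all guards $\Delta_t$ follow from the atoms $E(\mathtt e_o,v)$ with $v\in Y_o$. Let $m(Y)$ be the number of hyperedges of $G$ containing $Y$. Then $\tau$ has the value
$$\sum_{h\colon V(F)\to V(G)}\ \prod_{e\in E(F)}m(h(\beta(e)))\prod_{o\text{ spare}}m(h(Y_o))\operatorname{inv}\big(m(h(Y_o))\big).$$
Each $Y_o$ is contained in a hyperedge of $F$. So if the first product is non-zero, the second equals $1$. The value is therefore $\hom(I_F,I_G)$. ∎

## 5 Lower Bounds from Robber and Marshals

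We follow the route that Neuen [14] and Adler et al. [2] take for graphs: a strategy for a fugitive yields an indistinguishable pair in the style of Cai, Fürer and Immerman [7]. Our game is the robber and marshals game [11], except that the robber stands on a hyperedge and the marshals have a budget.

A *position* on $F$ is a pair $(M,e)$ with $M\subseteq E(F)$, $|M|\le k$ and $e\in E(F)\setminus M$. Initially $M=\emptyset$ and the robber chooses $e$. In each round, the marshals announce a set $M'$ of at most $k$ hyperedges and pay $|M'\setminus M|$. The robber must answer with some $e'\notin M'$ that is linked to $e$ outside $\beta(M)\cap\beta(M')$.

A position is *$q$-safe* if, starting there, the robber can keep answering as long as the marshals pay at most $q$ in total. He *survives $(k,d)$* if some initial position is $d$-safe.

**Lemma 5.1.** *If the robber survives $(k,d)$ on $F$, then $F\notin\operatorname{cl}(\mathsf{GHW}_{k,d})$. If he does so for every finite $d$, then $F\notin\operatorname{cl}(\mathsf{GHW}_k)$.*

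*Proof.* For $v\in V(F)$, let $A_v\subseteq\mathbb F_2^{E(F)}$ be the space of even-weight vectors supported on the hyperedges containing $v$. For $c\in\mathbb F_2^{E(F)}$, define $F^c$ as follows. Its vertices are the pairs $(v,x)$ with $x\in A_v$. Its hyperedges are the pairs $(f,(x_v)_{v\in\beta(f)})$ with $x_v\in A_v$ and
$$\sum_{v\in\beta(f)}x_v(f)=c(f).\tag{3}$$
Such a hyperedge has the content $\{(v,x_v):v\in\beta(f)\}$. We say that these objects lie *over* $v$ and $f$, respectively. We write $F^e$ when $c$ is the unit vector $1_e$.

Some vertices of $F^c$ may lie in no hyperedge. We keep them during the proof and delete them at the end. This affects neither homomorphism counts nor the values of closed terms.

*The counts differ.* This is Roberson's argument [15]. Every homomorphism $F\to F^c$ lies over an endomorphism $\psi$ of $F$. Those over a fixed $\psi$ are the solutions of a linear system. Its unknowns are the vectors in the images of the vertices and hyperedges, and its equations are (3) and the equalities required by incidence. Only the right-hand side depends on $c$, and it vanishes for $c=0$. So no $c$ gives more solutions than $c=0$.

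For $\psi=\mathrm{id}$, there is a solution when $c=0$. There is none when $c=1_e$, since summing (3) over all $f$ would give $0=1$. Hence $\hom(F,F^0)>\hom(F,F^e)$.

*The terms agree.* A partial assignment $\nu$ in $F^0$ *fits* $M$ if its hyperedges lie over exactly the members of $M$ and its vertices lie over members of $\beta(M)$. If $e\notin M$, then $\nu$ is also an assignment in $F^e$. We prove the following claim by induction on $\tau$.

> Let $(M,e)$ be $q$-safe, let $\tau$ be a $k$-term of guard depth at most $q$, and let $\nu$ fit $M$ and be defined on the free variables of $\tau$. Then $\tau$ has the same value under $\nu$ in $F^0$ and in $F^e$.

Atoms and functions are immediate. In a sum over vertex variables, the same tuples satisfy the guard in both hypergraphs, and the resulting assignments fit $M$. So the induction hypothesis applies to each summand.

Now let $\tau=\sum_{\bar{\mathtt e}}\Delta_g\cdot\sigma$. Obtain $\nu'$ from $\nu$ by forgetting $\bar{\mathtt e}$ and all vertex variables not in $\Delta_g$. Split the sum into parts according to the tuple $\bar f$ over which the new values of $\bar{\mathtt e}$ lie, and fix one part. Let $M'$ consist of the entries of $\bar f$ and the hyperedges over which values of $\nu'$ lie. Then $|M'|\le k$ and $|M'\setminus M|\le|\bar{\mathtt e}|$.

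If some vertex of $\nu'$ does not lie over $\beta(M')$, the guard fails and the part is zero in both hypergraphs. Otherwise, all vertices of $\nu'$, and all vertices in its hyperedges, lie over $X=\beta(M)\cap\beta(M')$.

Let $e'$ be an answer to $M'$ such that $(M',e')$ is $(q-|\bar{\mathtt e}|)$-safe. Let $e=e_0,\dots,e_\ell=e'$ be a link, with $v_i\in\beta(e_{i-1})\cap\beta(e_i)$ outside $X$. Put
$$z_v=\sum_{i:\,v_i=v}(1_{e_{i-1}}+1_{e_i})\in A_v.$$
Since $\sum_vz_v=1_e+1_{e'}$, translating each $A_v$ by $z_v$ is an isomorphism $F^e\to F^{e'}$. It preserves what each object lies over. It also fixes $\nu'$, because $z_v=0$ for $v\in X$. So the part has the same value in $F^e$ and $F^{e'}$.

As $e'\notin M'$, the part ranges over the same tuples in $F^{e'}$ and $F^0$, and the resulting assignments fit $M'$. Its summands agree by induction. This proves the claim.

If $(\emptyset,e)$ is $d$-safe, then the claim, Lemma 4.3 and Theorem 2.4 give $F^0\equiv_{\mathsf{GHW}_{k,d}}F^e$. If the robber survives for every finite $d$, then one $e$ works for all $d$, because $E(F)$ is finite. ∎

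### 5.1 Strict Hypertree Depth and a Single Guard

**Lemma 5.2.** *If $\operatorname{shd}(F)>d$, then the robber survives $(k,d)$ on $F$ for every $k$.*

*Proof.* For a hypergraph $K$ and $U\subseteq E(K)$, let $K\ominus U$ arise by deleting $U$ and removing the vertices of $\beta(U)$ everywhere. Placing a hyperedge $f$ above forests for the components of $K\ominus\{f\}$ gives a strict elimination forest for $K$. So if $\operatorname{shd}(K)\ge2$, one of these components has strict hypertree depth at least $\operatorname{shd}(K)-1$.

Let $U$ be the set of all hyperedges announced so far, so that $|U|\le d$. The robber stays in a component $K$ of $F\ominus U$ with $\operatorname{shd}(K)>d-|U|$. Initially such a component exists.

When $M'$ is announced, add its new members $f$ to $U$ one at a time. If $f\notin E(K)$, then $K$ remains a component. If $f\in E(K)$, then $\operatorname{shd}(K)\ge2$, since $|U|<d$ before $f$ is added. We then replace $K$ by a component of $K\ominus\{f\}$ as above. The robber can reach the final component within the one he started the round in, whose vertices avoid $\beta(M)$. ∎

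For one marshal, we use a parallel form of the usual ear removal for acyclic hypergraphs.

**Lemma 5.3.** *If $d$ is finite and $F\notin\mathsf{GHW}_{1,d}$, then the robber survives $(1,d)$ on $F$.*

*Proof.* We use induction on $d$. For $d=0$, it suffices that $F$ has a hyperedge. Let $d\ge1$. Some component of $F$ is not in $\mathsf{GHW}_{1,d}$, and the robber can stay there and ignore a marshal outside it. So assume that $F$ is connected. It has at least two hyperedges. Hence every hyperedge meets the set $S$ of vertices that lie in at least two hyperedges.

Choose one hyperedge for each inclusion-maximal set of the form $\beta(e)\cap S$. Let $F'$ consist of the chosen hyperedges with their full contents. Choose $\rho\colon E(F)\to E(F')$ fixing $E(F')$ such that $\beta(e)\cap S\subseteq\beta(\rho(e))$ for all $e$.

A decomposition of $F'$ extends to $F$: for each $e\notin E(F')$, attach a leaf with cover $\{e\}$ and bag $\beta(e)$ to the home of $\rho(e)$. Thus $F'\notin\mathsf{GHW}_{1,d-1}$, and the robber survives $(1,d-1)$ on $F'$.

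While the total payment is at most $d-1$, he follows this strategy against the sets $\rho(M)$. These cost no more than the actual moves. His answers are legal in $F$, because links only use vertices of $S$ and $\rho$ fixes his hyperedge.

Consider the round in which the last unit is paid, starting from $(M,e)$. If $M'\ne\{e\}$, he stays. Otherwise, we claim that $\beta(e)\cap S$ has a vertex outside $\beta(M)$. This is clear for $M=\emptyset$. For $M=\{f\}$ we have $\rho(f)\ne e$. By maximality, $\beta(e)\cap S$ is then not contained in $\beta(\rho(f))$, and hence not in $\beta(f)$. The robber moves through this vertex to another hyperedge and stays there from then on. ∎

### 5.2 Bounding Width and Depth Separately

The following construction lets us add edges to a primal graph without making vertex sets easier to cover.

**Definition 5.4.** Let $K$ be a hypergraph, and let $P$ be a graph on $V(K)$ containing the primal graph of $K$. The *blow-up* $\operatorname{Bl}(K,P)$ replaces each vertex $v$ by a set $\langle v\rangle$ of $4k+1$ vertices. Each $e\in E(K)$ becomes a *large* hyperedge with content $\bigcup_{v\in\beta(e)}\langle v\rangle$. In addition, there is one *small* hyperedge for each pair of distinct vertices that lie in the same set $\langle v\rangle$, or in sets $\langle u\rangle$ and $\langle v\rangle$ with $uv\in E(P)$.

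**Lemma 5.5.**

1. *If at most $2k$ hyperedges of $\operatorname{Bl}(K,P)$ cover $\langle v\rangle$, then one of them is large and contains $\langle v\rangle$.*
2. *If $P$ has a tree decomposition in which every bag is covered by at most $k$ hyperedges of $K$, then $\operatorname{Bl}(K,P)\in\mathsf{GHW}_k$.*

*Proof.* The first statement holds because $2k$ small hyperedges cover at most $4k$ vertices. For the second, replace each $v$ by $\langle v\rangle$ in all bags, and use the large hyperedges as covers. Each clique of $P$ lies in a bag, so each hyperedge $e$ of the blow-up now lies in a bag. Attach a leaf with cover $\{e\}$ and bag $\beta(e)$ there. ∎

In the next hypergraph, $k+1$ marshals can cover all vertices at once, whereas $k$ marshals must slide a window one step at a time.

**Lemma 5.6.** *For all $k$ and all finite $q$, there is an $F\in\mathsf{GHW}_k\cap\mathsf{SHD}_{k+2}$ on which the robber survives $(k,q)$.*

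*Proof.* Let $n=2q+2$. Let $K$ have the vertices $1,\dots,2n,z_1,\dots,z_{k-1}$ and the hyperedges
$$W_i=\{i+1,\dots,i+n\}\quad(0\le i\le n),\qquad Z_j=\{z_j\}\quad(1\le j<k).$$
Obtain $P$ from the primal graph of $K$ by joining each $z_j$ to all other vertices. Let $F=\operatorname{Bl}(K,P)$ and $M_i=\{W_i,Z_1,\dots,Z_{k-1}\}$.

The sets covered by $M_0,\dots,M_n$ form a path decomposition of $P$, so $F\in\mathsf{GHW}_k$. The $k+1$ large hyperedges in $M_0\cup M_n$ cover $V(F)$. Arranging them in a chain, with all other hyperedges as children of its last node, shows $F\in\mathsf{SHD}_{k+2}$. By Lemma 5.5, no $k$ hyperedges cover $V(F)$.

Consider a round from $M$ to $M'$, and let $X=\beta(M)\cap\beta(M')$. Call the round *open* if the vertices $v$ with $\langle v\rangle\not\subseteq X$ induce a connected subgraph of $P$. In an open round, any two hyperedges with a vertex outside $X$ are linked outside $X$ through small hyperedges.

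Suppose that a round is not open. Then $X$ contains every $\langle z_j\rangle$ and some $\langle v\rangle$ with $v\in[2n]$. By Lemma 5.5, $\{M,M'\}=\{M_i,M_{i'}\}$ for some $i\le i'$. The remaining vertices of $P$ are $1,\dots,i'$ and $i+n+1,\dots,2n$. If $i'\ge i+2$, then $W_{i+1}$ contains both $i'$ and $i+n+1$, and the round would be open. So $i'\le i+1$.

The robber always stands on a hyperedge with an uncovered vertex. In an open round with $M'=M_i$, he moves to a small hyperedge inside $\langle1\rangle$ if $i\ge n/2$, and to one inside $\langle2n\rangle$ otherwise. In any other open round, he moves to any hyperedge with a vertex outside $\beta(M')$. In rounds that are not open, he stays.

The first round is open. Among the $M_i$, only $M_0$ covers vertices of $\langle1\rangle$, and only $M_n$ covers vertices of $\langle2n\rangle$. So staying can fail only after the index has changed at least $n/2$ times since the last open round. This costs at least $n/2>q$. ∎

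## 6 The Closure of Bounded Generalised Hypertree Width

**Theorem 6.1.** *For $k\ge2$, the class $\operatorname{cl}(\mathsf{GHW}_k)$ contains a hypergraph of generalised hypertree width at least $\lfloor3k/2\rfloor$. Moreover, $\operatorname{cl}(\mathsf{GHW}_k)\subseteq\mathsf{GHW}_{3k+1}$.*

We construct hypergraphs $F_0,F_1,\dots$ around cycles of length $5,7,\dots$. Only $F_0$ has large width, but its homomorphism counts can be recovered from those of the others. To control the width, we use a clique that can be covered cheaply only by prescribed combinations of hyperedges; this idea goes back to Adler [1]. The recovery is a spectral interpolation of the kind used by Lovász and Szegedy [13] for connectors.

For $j\ge0$, let $C_j$ be the cycle
$$x_0,\ y_0,\ x_1,\ y_1,\ \dots,\ x_j,\ y_j,\ u,\ v,\ w,$$
and let $L_j$ be its subpath $x_0,y_0,\dots,x_j,y_j$. Let $Q=\{1,2,3,4\}$. Obtain $P_j$ from $C_j$ by adding the vertices of $Q$ and joining each of them to all other vertices. Let $K_j$ be the hypergraph on $V(P_j)$ with the following hyperedges.

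| Hyperedges containing 1 | Hyperedges not containing 1 |
|---|---|
| $\{1,2,s,t\}$ for each edge $st$ of $L_j$ | $\{3,4,u\}$, $\{3,4,v\}$, $\{3,4,w\}$ |
| $\{1,3,x_i\}$ for $0\le i\le j$ | $\{2,4,u,v\}$ |
| $\{1,4,y_i\}$ for $0\le i\le j$ | $\{2,3,v,w\}$ |

Every hyperedge is a clique of $P_j$. Two hyperedges cover $Q$ if, and only if, they come from opposite sides of the same row.

**Lemma 6.2.** *The graph $P_j$ has a tree decomposition in which every bag is covered by at most two hyperedges of $K_j$ if, and only if, $j\ge1$.*

*Proof.* Let $j\ge1$. The sequence
$$\{x_0,y_0,w\},\ \{y_0,v,w\},\ \{y_0,x_1,v\},\ \dots,\ \{y_{j-1},x_j,v\},\ \{x_j,u,v\},\ \{x_j,y_j,u\}$$
is a path decomposition of $C_j$. Here the middle part consists of $\{s,t,v\}$ for the successive edges $st$ of $L_j$ between $y_0$ and $x_j$. Add $Q$ to every bag. The second bag is covered using the second row, the penultimate bag using the third row, and all others using the first row.

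Now take a tree decomposition of $P_0$, and write $x=x_0$ and $y=y_0$. Consider the chordal graph of pairs that share a bag. It contains one of $yv$, $uw$ and $vx$. Otherwise, the only possible chords of $C_0$ would be $xu$ and $yw$, and one of $xuvw$, $yuvw$ and $C_0$ would be an induced cycle. Hence some bag contains $Q$ together with one of
$$\{y,u,v\},\qquad\{u,v,w\},\qquad\{v,w,x\}.$$
But two hyperedges covering $Q$ cover on $C_0$ exactly one of the sets $\{x,y,u\}$, $\{x,y,v\}$, $\{x,y,w\}$, $\{x,u,v\}$ and $\{y,v,w\}$. So that bag needs at least three hyperedges. ∎

Now fix $k\ge2$. Let $K_j^*$ be the disjoint union of $\lfloor k/2\rfloor$ copies of $K_j$. If $k$ is odd, add a vertex $z$ and the hyperedge $\{z\}$. In the graph $P_j^*$, two distinct vertices are adjacent if they are copies of equal or adjacent vertices of $P_j$, or if one of them is $z$. Let
$$F_j=\operatorname{Bl}(K_j^*,P_j^*).$$
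For $s\in V(P_j)$, let $U_s$ be the union of the sets $\langle s'\rangle$ over all copies $s'$ of $s$. Let $U_z=\langle z\rangle$ if $k$ is odd, and $U_z=\emptyset$ otherwise.

**Lemma 6.3.** *We have $F_j\in\mathsf{GHW}_k$ for all $j\ge1$, whereas every decomposition of $F_0$ has width at least $\lfloor3k/2\rfloor$.*

*Proof.* For $j\ge1$, take the tree decomposition of Lemma 6.2, replace each vertex by all its copies, and add $z$ to every bag if $k$ is odd. Every bag is covered by at most $k$ hyperedges of $K_j^*$, so Lemma 5.5 applies.

Consider a decomposition of $F_0$. We may assume that its width is at most $2k$. Assign to each node $t$ the set
$$S_t=\{s\in V(P_0):U_s\cup U_z\subseteq\operatorname{bag}(t)\}.$$
For each $s$, the nodes with $s\in S_t$ form an intersection of subtrees. For each edge $ss'$ of $P_0$, the set $U_s\cup U_{s'}\cup U_z$ is a clique in the primal graph of $F_0$, so it lies in a bag. Hence the sets $S_t$ form a tree decomposition of $P_0$.

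By Lemma 6.2, some $S_t$ is not covered by two hyperedges of $K_0$. By Lemma 5.5, $\operatorname{cov}(t)$ contains at least three large hyperedges from each copy of $K_0$, and one more for $z$ if $k$ is odd. This makes at least $\lfloor3k/2\rfloor$ hyperedges. ∎

**Lemma 6.4.** *For every $G$, there are real numbers $c_\lambda(G)$, indexed by $\lambda>0$ and only finitely many of them non-zero, such that*
$$\hom(F_j,G)=\sum_{\lambda>0}c_\lambda(G)\,\lambda^j\qquad\text{for all }j\ge0.$$

*Proof.* Given a map $h\colon V(F_j)\to V(G)$, let the *weight* of a hyperedge $e$ be the number of hyperedges of $G$ with content $h(\beta(e))$. Then $\hom(F_j,G)$ is the sum, over all $h$, of the product of all weights.

Let $R=U_1\cup U_2\cup U_3\cup U_4\cup U_z$, and fix the restriction $\gamma$ of $h$ to $R$. Identify all sets $U_{x_i}$ with each other in the natural way, and likewise all sets $U_{y_i}$. Write $\xi_i$ and $\eta_i$ for the restrictions of $h$ to $U_{x_i}$ and $U_{y_i}$. We group the hyperedges according to the sets they meet outside $R$:

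- those meeting only $U_{x_i}$ contribute a factor $p(\xi_i)\ge0$;
- those meeting only $U_{y_i}$ contribute a factor $r(\eta_i)\ge0$;
- those meeting both $U_{x_i}$ and $U_{y_{i'}}$, where $x_iy_{i'}$ is an edge of $L_j$, contribute a factor $a(\xi_i,\eta_{i'})$;
- all others lie within $R$ or meet $U_u\cup U_v\cup U_w$. After summing over the values of $h$ on $U_u\cup U_v\cup U_w$, they contribute a factor $b(\eta_j,\xi_0)$.

By construction, the functions $p,r,a,b$ depend on $G$ and $\gamma$, but not on $i$, $i'$ or $j$. Define real matrices by
$$A(\xi,\eta)=\sqrt{p(\xi)r(\eta)}\;a(\xi,\eta),\qquad B(\eta,\xi)=\sqrt{p(\xi)r(\eta)}\;b(\eta,\xi).$$
The maps $h$ extending $\gamma$ contribute
$$\sum_{\xi_0,\eta_0,\dots,\xi_j,\eta_j}A(\xi_0,\eta_0)A(\xi_1,\eta_0)A(\xi_1,\eta_1)\cdots A(\xi_j,\eta_j)B(\eta_j,\xi_0)=\operatorname{tr}\big((AA^{\mathsf T})^jAB\big).$$

Let $\Pi_\lambda$ be the orthogonal projection onto the $\lambda$-eigenspace of the positive semidefinite matrix $AA^{\mathsf T}$. Since $(\Pi_0A)(\Pi_0A)^{\mathsf T}=0$, we have $\Pi_0A=0$. So the trace equals $\sum_{\lambda>0}\lambda^j\operatorname{tr}(\Pi_\lambda AB)$, and this includes the case $j=0$. Summing over $\gamma$ finishes the proof. ∎

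*Proof of Theorem 6.1.* Let $G\equiv_{\mathsf{GHW}_k}H$. By Lemmas 6.3 and 6.4,
$$\sum_{\lambda>0}\big(c_\lambda(G)-c_\lambda(H)\big)\lambda^j=0\qquad\text{for all }j\ge1.$$
By Vandermonde's determinant, the sequences $(\lambda^j)_{j\ge1}$ for distinct $\lambda>0$ are linearly independent. Hence $c_\lambda(G)=c_\lambda(H)$ for all $\lambda$, and $\hom(F_0,G)=\hom(F_0,H)$. So $F_0\in\operatorname{cl}(\mathsf{GHW}_k)$, and Lemma 6.3 gives its width.

For the inclusion, we use the original robber and marshals game. There the marshals have no budget, and the robber stands on an uncovered vertex and moves along paths of the primal graph that avoid $\beta(M)\cap\beta(M')$. Adler, Gottlob and Grohe [4] show that if $k$ marshals can catch him, not necessarily monotonically, then the generalised hypertree width is at most $3k+1$.

So on $F\notin\mathsf{GHW}_{3k+1}$, he escapes forever. By standing on a hyperedge that contains his vertex, he survives $(k,d)$ in our game for every $d$. Lemma 5.1 gives $F\notin\operatorname{cl}(\mathsf{GHW}_k)$. ∎

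## 7 Main Result

The preceding sections combine to give the following theorem.

**Theorem 7.1.** *Let $k\ge1$ and $1\le d\le\infty$.*

1. *For all hypergraphs $G$ and $H$,*
$$G\equiv_{\mathsf{GC}^k_d}H\iff I_G\equiv_{\mathsf{GHW}_{k,d}}I_H\iff G\equiv_{\mathsf{GHW}_{k,d}}H.$$
2. *If $d\le k+1$, then $\mathsf{GHW}_{k,d}=\mathsf{GHW}_k\cap\mathsf{SHD}_d=\mathsf{SHD}_d$. If $k+2\le d<\infty$, then for every finite $q$ there are $G$ and $H$ with*
$$G\equiv_{\mathsf{GC}^k_q}H\qquad\text{and}\qquad G\not\equiv_{\mathsf{GHW}_k\cap\mathsf{SHD}_d}H.$$
3. *The class $\mathsf{GHW}_{k,d}$ is homomorphism distinguishing closed if $d\le k+1$ or $k=1$. It is not if $d=\infty$ and $k\ge2$. In that case, the largest generalised hypertree width in its closure lies between $\lfloor3k/2\rfloor$ and $3k+1$.*

*Proof.* Statement 1 combines Theorems 4.1 and 2.4.

For $d\le k+1$, Lemmas 2.3, 5.1 and 5.2 give
$$\mathsf{SHD}_d\subseteq\mathsf{GHW}_{k,d}\subseteq\operatorname{cl}(\mathsf{GHW}_{k,d})\subseteq\mathsf{SHD}_d.$$
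Since $\mathsf{GHW}_{k,d}\subseteq\mathsf{GHW}_k$, this proves statements 2 and 3 in that range.

For $k+2\le d<\infty$, Lemmas 5.6 and 5.1 provide an $F\in\mathsf{GHW}_k\cap\mathsf{SHD}_d$ outside $\operatorname{cl}(\mathsf{GHW}_{k,q})$. Together with Theorems 4.1 and 2.4, this gives the rest of statement 2.

The case $k=1$ of statement 3, including $d=\infty$, follows from Lemmas 5.3 and 5.1. The remaining claims are Theorem 6.1, since $\lfloor3k/2\rfloor>k$ for $k\ge2$. ∎

For $k=d$, statements 1 and 2 give Theorem 6.1 of [16]. We obtain the following sharp form of that theorem.

**Corollary 7.2.** *Let $d\ge1$ be finite. Equivalence in $\mathsf{GC}^k_d$ coincides with homomorphism indistinguishability over $\mathsf{SHD}_d$ if, and only if, $k\ge d-1$. For such $k$, it determines $\hom(F,\cdot)$ if, and only if, $\operatorname{shd}(F)\le d$.*

## 8 Final Remarks

The number of guards and the guard depth correspond to the width and the depth of a single decomposition. This has a consequence for the expectation at the end of [16]. Consider any $k$-dimensional refinement algorithm on hypergraphs whose outcome after $d$ rounds is determined by $\mathsf{GC}^k_q$, for some $q$ depending only on $k$ and $d$. By Theorem 7.1, it cannot have the power of $\mathsf{GHW}_k\cap\mathsf{SHD}_d$ once $d\ge k+2$.

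Theorem 6.1 shows a difference between graphs and hypergraphs. For graphs, the number of variables needed to determine $\hom(F,\cdot)$ is governed exactly by the tree width of $F$ [14]. For hypergraphs, the number of guards needed agrees with the generalised hypertree width only up to a constant factor.

**Further Research.** We have not decided whether $\mathsf{GHW}_{k,d}$ is homomorphism distinguishing closed for finite $d$ with $2\le k\le d-2$. Lemma 5.1 alone cannot prove this for large $d$. Indeed, $F_0$ belongs to $\operatorname{cl}(\mathsf{GHW}_k)$, so $k$ marshals catch the robber on it with some finite budget, although $F_0$ belongs to no $\mathsf{GHW}_{k,d}$. Our counterexample does not settle the question either, because the interpolation uses $F_j$ for arbitrarily large $j$. It also remains to find the correct factor in Theorem 6.1, which lies between $3/2$ and $3$.
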